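\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\begin{document}

\title[Boundedness of coverings by products of curves]{A boundedness theorem for irregular fibrations covered by products of curves}
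\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a complex surface is covered by a product of curves and is fibred over a curve of positive genus. We show that, if the Jacobian of the generic fibre has a non-isotrivial simple factor $A$, then the base is elliptic and the number of bad fibres of $A$, modulo the translations that preserve its monodromy, is bounded in terms of $\dim A$. There is no hypothesis on the curves, on the degree of the covering, or on the singular fibres. It follows that the Jacobians of the non-isotrivial irregular elliptic surfaces covered by products of curves lie in finitely many families, up to isogeny and \'etale base change. We prove that they have at most seven moduli. Consequently no variant of Paranjape's construction that passes through an irregular elliptic surface can cover a very general lattice-polarized K3 surface of Picard number at most $12$. We also construct covered elliptic surfaces with $8$, $15$ and $35$ orbits of bad fibres. The main tool is a formula expressing the rank of a perverse sheaf on an elliptic curve as a Dynkin index.
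\end{abstract}

\maketitle

\section{Statement of results}\label{sec:results}

We work over $\C$. A smooth projective surface is {\em covered by a product of curves} if it is the target of a dominant rational map from some $C_1\times C_2$. Grothendieck asked whether every variety admits such a covering, and Serre found a counterexample inside an abelian variety \cite[letter of 31 March 1964]{gs}. Deligne \cite[Section 7]{deligne} and Schoen \cite{schoen} gave obstructions coming from Hodge theory and monodromy. For K3 surfaces the question is open, although Moonen \cite{moonen} showed that for a very general one both curves would need genus at least $512$.

On the positive side, Paranjape \cite{paranjape} covered a four-dimensional family of K3 surfaces by squares of curves. His covering factors through an elliptic surface over an elliptic curve. Ingalls, Logan and Patashnick \cite{ilp} covered a whole tower of such elliptic surfaces, with $6n$ singular fibres at level $n$, and obtained a second family of K3 surfaces from it. They point out that the reach of the method is unknown.

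Much has been learned since then about the motivic consequences of these coverings. Floccari \cite{floccari} proved the Hodge conjecture for all powers of the K3 surfaces in infinitely many families of Picard number $16$, and the algebraicity of the Kuga--Satake correspondence for all K3 surfaces has been announced in \cite{openai}. These results give correspondences rather than maps, so they do not say which surfaces are covered.

In this paper we show that all towers of this kind, however they are constructed, come from a bounded family. The result is not special to elliptic fibres, and it applies to individual surfaces.

\begin{defn}\label{def:factor}
Let $\pi\colon S\to B$ be a morphism with connected fibres from a smooth projective surface onto a smooth curve. A {\em moving factor} of $\pi$ is a simple isogeny factor $A$ of the Jacobian of the generic fibre that is not isotrivial. Equivalently, the local system $\V_A$ formed by the groups $H^1(A_b,\Q)$ has infinite monodromy. Let $\Sigma_A\subset B$ be the set of points of bad reduction, that is, of nontrivial local monodromy. When $B$ is an elliptic curve, we write $t_x$ for translation by $x$ and put
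$$K_A=\{x\in B: t_x^*\V_A\cong \V_A\}.$$
\end{defn}

\begin{thm}\label{thm:main}
For every $d\ge1$ there is a constant $c(d)$ with the following property. Suppose that $S$ is covered by a product of curves, that $B$ has positive genus, and that $A$ is a moving factor of $\pi\colon S\to B$ of dimension $d$. Then $B$ has genus $1$, and $\Sigma_A$ is a nonempty union of at most $c(d)$ orbits of $K_A$.
\end{thm}

\begin{remark}\label{rem:etale}
A subgroup of finite index in $\pi_1(C_1)\times\pi_1(C_2)$ contains a product of subgroups of finite index. So the property of being covered by a product of curves, or by the square of a curve, passes to finite \'etale covers. In particular it survives base change by isogenies of $B$, and this is why we must count orbits. The surfaces of \cite{ilp} have at most $6$ orbits.
\end{remark}

For elliptic surfaces, which we do not require to have a section, we can say more.

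\begin{thm}\label{thm:elliptic}
Let $S\to E$ be a non-isotrivial elliptic surface over a curve of positive genus, and suppose that $S$ is covered by a product of curves, so that $E$ has genus $1$. Let $J\to E$ be its Jacobian, let $\Sigma$ be the set of points below singular fibres of $J$, and let $M\subset E$ be the group generated by the differences of points of $\Sigma$.
\begin{enumerate}
\item Some \'etale base change of $J$ is isogenous to an \'etale base change of an elliptic surface $J_0$ with a section and with $\chi(\cO_{J_0})\le 8c(1)$. Such surfaces $J_0$ form finitely many families.
\item The group $M$ has rank at most $6$, and $J$ is defined over a field of transcendence degree at most $7$ over $\Q$.
\item If $M$ is torsion-free, then $p_g(S)=1$, and $J$ is isogenous to its pullback by an involution $z\mapsto a-z$ of $E$.
\end{enumerate}
\end{thm}

By Remark \ref{rem:etale}, the theorem also applies, after an \'etale cover, to non-isotrivial elliptic surfaces over ${\mathbb P}^1$ with infinite fundamental group. It places the following limit on Paranjape's method.

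\begin{thm}\label{thm:k3}
Let $X$ be a very general K3 surface polarized by a lattice of rank at most $12$. Then there are no dominant rational maps $C_1\times C_2\dashrightarrow S\dashrightarrow X$ in which $S$ is an elliptic surface with $q(S)>0$.
\end{thm}

Part (3) of Theorem \ref{thm:elliptic} might suggest that there are never more than $12$ orbits of singular fibres. This is false.

\begin{thm}\label{thm:examples}
For $n\in\{3,4,6\}$ and every elliptic curve $E$ there are an isogeny $q\colon \tilde E\to E$ and a semistable elliptic surface over $\tilde E$ that is covered by the square of a curve and whose singular fibres lie exactly over $q^{-1}(E[n]\setminus\{0\})$. In particular $c(1)\ge 35$.
\end{thm}

Our results are necessary conditions. We do not determine the best value of $c(1)$, and we do not decide whether a very general K3 surface can be covered in some other way.

The proofs use the Tannakian category of perverse sheaves on an elliptic curve under convolution, due to Katz \cite{katz} and to Kr\"amer and Weissauer \cite{kw}. We apply Deligne's criterion from \cite{deligne} with the convolution group in place of the Mumford--Tate group. Two ideas come from earlier work on these groups: the graded fibre functor of Kr\"amer \cite{kraemer}, and the Hodge cocharacter of Kr\"amer, Lehn and Maculan \cite{klm}.

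The new step is to show that the convolution group is large (Theorem \ref{thm:big}). Results of this type for smooth subvarieties of abelian varieties \cite{ls,jklm} use the monodromy of the Gauss map, which is trivial on an elliptic curve. We use instead the generic rank, which turns out to be a Dynkin index. This was suggested by the Nahm transform, under which rank becomes instanton charge \cite{jardim}.

Section \ref{sec:conv} treats convolution groups. In Section \ref{sec:hodge} we determine what a covering implies about the group and prove Theorems \ref{thm:main} and \ref{thm:elliptic}. Section \ref{sec:scope} contains the examples of Theorem \ref{thm:examples}, and Section \ref{sec:k3} the application to K3 surfaces.

\section{The obstruction in terms of convolution}\label{sec:conv}

\subsection{Two fibre functors}
Let $E$ be an elliptic curve, with a fixed coordinate $z$ on its universal cover, and let $F$ be a subfield of $\C$. We call a perverse sheaf {\em smooth} if it is a shifted local system on all of $E$.

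\begin{defn}
Let $\cP_F$ be the category of semisimple perverse sheaves of $F$-vector spaces on $E$ with no nonzero smooth summand. For $P,Q\in\cP_F$, let $P*Q$ be the derived direct image of $P\boxtimes Q$ under addition. We put $H(P)=H^0(E,P)$ and $e(P)=\dim H(P)$, and we write $r(P)$ for the generic rank of $P$.
\end{defn}

The simple objects of $\cP_\C$ are the skyscraper sheaves $\delta_x$ and the sheaves $IC(V)=j_*V[1]$, where $V$ is an irreducible local system on a dense open subset of $E$ with some nontrivial local monodromy. These objects, and their twists by rank one local systems on $E$, have cohomology in degree $0$ and in no other degree. The K\"unneth formula and the decomposition theorem for semisimple perverse sheaves therefore show that $\cP_F$ is closed under convolution.

The category $\cP_F$ is semisimple and Tannakian, with unit $\delta_0$, duals $P^\vee=[-1]^*{\mathbb D}P$, and fibre functor $H$; see \cite{katz,kw}. Twisting by a rank one local system on $E$ is a tensor autoequivalence of $\cP_\C$.

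The second fibre functor is the topological form of the one in \cite{kraemer}. We need it with coefficients in $F$. Let
$$\Phi_x(P)={\mathcal H}^0\bigl(R\Gamma_{\{{\rm Re}(z-x)\ge0\}}P\bigr)_x,\qquad \Phi(P)=\bigoplus_{x\in E}\Phi_x(P)$$
be the vanishing cycles, and let $\gamma$ be their monodromy. Vanishing cycles commute with proper direct images, so the Sebastiani--Thom theorem \cite{massey} gives isomorphisms
$$\bigoplus_{x+y=a}\Phi_x(P)\otimes\Phi_y(Q)\cong\Phi_a(P*Q)$$
under which $\gamma\otimes\gamma$ corresponds to $\gamma$. They are given by the exterior product of classes with supports, so they respect associativity and commutativity. Thus $\Phi$ is a fibre functor on $\cP_F$, graded by the group $E$, and $\gamma$ is a tensor automorphism of it.

\begin{defn}\label{def:group}
For $P\in\cP_F$, let $G$ be the reductive $F$-group attached to $\Phi$ on the Tannakian subcategory generated by $P$. Let $\g$ be the derived algebra of $\Lie G$, and let $W$ be the representation corresponding to $P$. The grading gives a homomorphism $\Delta\to G$, where $\Delta$ is the diagonalizable $F$-group whose character group is the subgroup of $E$ generated by the $x$ with $\Phi_x(P)\ne0$. The element $\gamma\in G$ centralizes the image of $\Delta$.
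\end{defn}

Over $\C$ the two fibre functors are isomorphic on this subcategory, so we may use either one. We identify representations of $G$ with perverse sheaves; for example, $r(\g)$ is the rank of the sheaf corresponding to $\g$. Coefficients are complex unless we say otherwise.

\begin{lemma}\label{lem:local}
Let ${\mathfrak a}$ be a nonzero $G$-stable ideal of $\g$, with graded pieces ${\mathfrak a}_x$. Then $r({\mathfrak a})\ge\dim{\mathfrak a}_x+\dim{\mathfrak a}_x^\gamma$ for all $x\in E$, and $r({\mathfrak a})\ge2$.
\end{lemma}

\begin{proof}
The representation ${\mathfrak a}$ has no summand of dimension $1$, so the sheaf has no skyscraper summand. Hence ${\mathfrak a}_x$ is the image of $\tau-1$, where $\tau$ is the local monodromy at $x$ on the generic stalk, and $\gamma$ acts on it as $\tau$. The first inequality follows, since ${\mathfrak a}_x^\gamma\subset\ker(\tau-1)$. Every automorphism of a nonzero semisimple Lie algebra fixes a nonzero vector \cite{bm}. So ${\mathfrak a}_x^\gamma\ne0$ for some $x$, which gives the second.
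\end{proof}

\subsection{The rank as a Dynkin index}

\begin{lemma}\label{lem:rank}
For $P,Q\in\cP_\C$ we have
$$r(P*Q)=r(P)e(Q)+e(P)r(Q),\qquad r(\Sym^2P)-r(\Lambda^2P)=4r(P),$$
where the squares are taken with respect to convolution.
\end{lemma}

\begin{proof}
Let $a\in E$ be general and put $\theta(u)=a-u$. The stalk of $P*Q$ at $a$ is $R\Gamma(E,P\otimes\theta^*Q)$, and it lies in degree $-1$. The stalk of $P$ at $u$ has Euler characteristic $-r(P)+\dim\Phi_u(P)$. Since $E$ has Euler characteristic $0$, we get $e(P)=\sum_u\dim\Phi_u(P)$. The singular sets of $P$ and $\theta^*Q$ are disjoint, so the same count for $P\otimes\theta^*Q$ gives the first formula.

When $P=Q$, the symmetry of $P*P$ acts on this stalk through the involution $\theta$. At each of the four fixed points, the stalk of $P$ has dimension $r(P)$ and lies in odd degree, so the local Lefschetz number is $-r(P)$. The trace on the cohomology in degree $-1$ is therefore $4r(P)$.
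\end{proof}

\begin{defn}
For a representation $U$ of a simple Lie algebra, let $\iota(U)$ be the ratio of the trace form of $U$ to the Killing form. If $\g=\g_1\oplus\dots\oplus\g_s$ is the decomposition into simple ideals and $Q$ is a representation of $\g$, we put $\iota_i(Q)=\iota(Q|_{\g_i})$.
\end{defn}

\begin{remark}\label{rem:tables}
The irreducible representations with $\iota<1$ are listed in \cite{ave}. Let $U$ be a nontrivial irreducible representation of a simple Lie algebra ${\mathfrak h}$. Call $U$ {\em standard} if the image of ${\mathfrak h}$ is $\mathfrak{sl}(U)$, $\mathfrak{so}(U)$ or $\mathfrak{sp}(U)$. We use the following consequences of the list.
\begin{enumerate}
\item We have $\iota(U)\ge 1/(2\dim U)$.
\item If $\rk{\mathfrak h}\ge7$ and $U$ is not standard, then $\iota(U)\ge1/3$.
\item We have $\iota(U)\rk{\mathfrak h}\ge1/4$, with equality only if $\dim U=2$.
\item If $\iota(U)\rk{\mathfrak h}\le1$, then $U$ is standard, or is the $7$-dimensional representation of $G_2$, or is the spin representation of $\mathfrak{so}_7$.
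\end{enumerate}
\end{remark}

\begin{defn}
A simple object $P=IC(V)$ of $\cP_\C$ is {\em primitive} if $t_x^*P\not\cong P$ for all $x\ne0$.
\end{defn}

\begin{prop}\label{prop:index}
Let $P$ be primitive. Then $\g\ne0$, and $\g$ acts irreducibly on $W$. There are positive numbers $r_1,\dots,r_s$, constant on the orbits of $G$ on the set of simple ideals, such that
$$r(Q)=\sum_{i=1}^s r_i\,\iota_i(Q)$$
for every representation $Q$ of $G$. The sum of the $r_i$ over an orbit is the rank of the corresponding ideal, and so is at least $2$.
\end{prop}

\begin{proof}
Taking characters identifies the complexified representation ring of $G$ with $\cO(G)^G$. Let ${\mathfrak m}$ be the ideal of functions vanishing at the identity. By Lemma \ref{lem:rank}, the linear extension of $r$ is a derivation at ${\mathfrak m}$. It kills ${\mathfrak m}^2$, so it extends to the completion at ${\mathfrak m}$, which the exponential map identifies with the ring of $G$-invariant formal power series on $\Lie G$.

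The operation $\Sym^2-\Lambda^2$ sends a function $f(g)$ to $f(g^2)$, so it multiplies terms of degree $m$ by $2^m$. By Lemma \ref{lem:rank} it multiplies $r$ by $4$. Hence $r(Q)$ is a linear function of the quadratic term of the character, that is, of the form $X\mapsto\tr_Q(X^2)$ on $\Lie G$.

In particular a representation that is trivial on $G^0$ has rank $0$, so it is a sum of skyscrapers. Now $\Hom(\delta_x,P*P^\vee)=\Hom(\delta_x*P,P)$ vanishes for $x\ne0$ and has dimension $1$ for $x=0$. So $\End(W)^{G^0}=\C$, as in \cite{kraemer}. Thus $\g$ acts irreducibly and the centre of $\Lie G$ consists of scalars.

It follows that linear forms on the centre are $G$-invariant, so quadratic forms on the centre lie in ${\mathfrak m}^2$. Modulo these, the trace form of $Q$ is $\sum\iota_i(Q)\kappa_i$, where $\kappa_i$ is the Killing form of $\g_i$. The coefficients are constant on $G$-orbits, and we obtain the formula with numbers $r_i$ that are constant on orbits. Applying it to the ideal given by an orbit, and using Lemma \ref{lem:local}, gives the last statement and the positivity. Finally $\g\ne0$ because $r(P)>0$.
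\end{proof}

\begin{prop}\label{prop:cases}
Let $P$ be primitive of rank $r$. Then $2^{s-2}\le r$ and $\iota_i(W)\le r/2$ for all $i$. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(a)] $\g$ is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$;
\item[(b)] $\g$ is simple of rank at most $6$;
\item[(c)] $r(\g)\le\max(3r,\,2+r^2/2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $r=\sum r_i\iota_i(W)$ and $r(\g)=\sum r_i$. The bound on $\iota_i(W)$ follows from the last statement of Proposition \ref{prop:index}. If $s=1$ and neither (a) nor (b) holds, then $r(\g)\le3r$ by Remark \ref{rem:tables}(2).

Suppose that $s\ge2$. Write $W=W_1\otimes\dots\otimes W_s$, where the dimensions are $n_1\le\dots\le n_s$, and put $e=\dim W$. By Remark \ref{rem:tables}(1),
$$\iota_i(W)=\iota(W_i)\,e/n_i\ge e/(2n_i^2).$$
In particular $r/2\ge\iota_1(W)\ge2^{s-3}$. If $n_{s-1}=n_s$, then every $\iota_i(W)$ is at least $1/2$, and $r(\g)\le2r$.

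Otherwise $\g_s$ is $G$-stable, so $a=r_s$ and $b=\sum_{i<s}r_i$ are both at least $2$. Put $\lambda=n_s^2/e$. Then $\iota_s(W)\ge1/(2\lambda)$. For $i<s$ we have $e\ge n_in_s$, so $\iota_i(W)\ge\lambda/2$. Thus
$$r\ge \frac a{2\lambda}+\frac{b\lambda}2\ge\sqrt{ab}.$$
Since $(a-2)(b-2)\ge0$, we conclude that $r(\g)=a+b\le2+ab/2\le2+r^2/2$.
\end{proof}

\subsection{Large convolution groups}
In case (c), Lemma \ref{lem:local} bounds the graded pieces of $\g$. This alone does not bound $\g$, since $\mathfrak{sl}_n$ has a grading by $(\Z/n\Z)^2$ with pieces of dimension at most $1$. The field of coefficients controls such gradings.

\begin{lemma}\label{lem:graded}
Let $F$ be a number field, let $P\in\cP_F$, and let $s$ be the number of simple ideals of $\g_\C$. Then $\rk\g\le c\cdot r(\g)$, where $c$ depends only on $s$ and $[F:\Q]$.
\end{lemma}

\begin{proof}
Let $m\le6^ss!$ be the order of the group of outer automorphisms of $\g_\C$. Let $\tilde G$ be the simply connected $F$-group with Lie algebra $\g$, and let $Z$ be its centre. Over an extension $F'/F$ of degree at most $m$, the Galois action on the Dynkin diagram is trivial, so $Z$ is a product of groups $\mu_n$. Let $w$ be the number of roots of unity in $F'$.

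The subgroup $\Delta^m$ of $m$-th powers acts on $\g$ through $\tilde G/Z$. Taking commutators of lifts gives a bimultiplicative pairing $\beta\colon\Delta^m\times\Delta^m\to Z$ defined over $F$. Let $u,v$ be torsion points of $\Delta^m$, and let $\sigma$ be an element of the absolute Galois group of $F'$, with cyclotomic character $\nu\in\hat\Z^\times$. Then
$$\beta(u,v)^\nu=\sigma\beta(u,v)=\beta(u^\nu,v^\nu)=\beta(u,v)^{\nu^2}.$$
So $\sigma$ fixes $\beta(u,v)$, and hence $\beta(u,v)^w=1$. Torsion points are Zariski dense, so the lifts of the elements of $\Delta^{mw}$ to $\tilde G$ commute.

Every finite subgroup of $E$ is generated by two elements. So these lifts form a commutative group generated by $Z$, a torus, and two semisimple elements. Such a group lies in a maximal torus. Indeed, the centralizer of the torus is a Levi subgroup with simply connected derived group; in it the centralizer of the first element is connected \cite{steinberg}; and a maximal torus of that centralizer containing the second element has the required property.

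Thus the fixed space of $\Delta^{mw}$, which is $\bigoplus_{x\in E[mw]}\g_x$, contains a Cartan subalgebra. By Lemma \ref{lem:local} its dimension is at most $(mw)^2r(\g)$.
\end{proof}

\begin{thm}\label{thm:big}
For all $r,f$ there is a constant $c_0(r,f)$ with the following property. Let $P$ be primitive of rank at most $r$, and suppose that some twist of $P$ by a rank one local system on $E$ is defined over a number field of degree at most $f$. If $e(P)>c_0(r,f)$, then $\g$ is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$.
\end{thm}

\begin{proof}
Twisting preserves the rank, primitivity, and the pair $(\g,W)$, so we may assume that $P$ itself is defined over the number field. By Proposition \ref{prop:cases}, $s$ is bounded. In case (b) the rank of $\g$ is bounded, and by Lemma \ref{lem:graded} the same holds in case (c). This leaves finitely many possibilities for $\g$. Each has only finitely many irreducible representations with all $\iota_i(W)\le r/2$.
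\end{proof}

The next lemma reduces the general case to the primitive one.

\begin{lemma}\label{lem:descent}
Let $IC(V)\in\cP_\C$ be simple, with $V$ defined over a number field $F$. The group $K=\{x:t_x^*V\cong V\}$ is finite; let $q\colon E\to E'=E/K$ be the quotient. There are a divisor $k$ of the number of roots of unity in $F$ and a primitive sheaf $IC(V_0)$ on $E'$ such that $q^*V_0\cong V^{\oplus k}$. Some twist of $V_0$ by a rank one local system on $E'$ is defined over $F$.
\end{lemma}

\begin{proof}
The group $K$ acts freely on the nonempty singular set $\Sigma$ of $V$, so it is finite. Put $\Gamma=\pi_1(E\setminus\Sigma)$ and $\Gamma'=\pi_1(E'\setminus q(\Sigma))$, and let $\Gamma_0\subset\Gamma$ be the kernel of $\Gamma'\to\pi_1(E')$. By Schur's lemma the monodromy $\varrho\colon\Gamma\to GL_n(F)$ extends projectively to $\Gamma'\to PGL_n(F)$. Pulling back $GL_n(F)$ gives a central extension $\tilde\Gamma$ of $\Gamma'$ by $F^\times$, and $\varrho$ lifts $\Gamma$ to a normal subgroup of it.

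So ${\mathcal H}=\tilde\Gamma/\Gamma_0$ is a central extension of $\pi_1(E')\cong\Z^2$ by $F^\times$. The lift of $\pi_1(E)$ is normal and meets $F^\times$ trivially, so it is central. Hence the commutator of lifts of a basis of $\pi_1(E')$ is a root of unity in $F$; let $k$ be its order. Sending the two lifts to a suitable diagonal matrix and a cyclic permutation matrix gives an absolutely irreducible representation of ${\mathcal H}$ on $F^k$ in which $a\in F^\times$ acts as $a^{-1}$.

The tensor product $F^n\otimes F^k$ is a representation of $\Gamma'$. Its restriction to $\Gamma$ is $(\varrho\otimes\tau)^{\oplus k}$ for a character $\tau$ of $\pi_1(E)$. So it is semisimple, with the same commutant as ${\mathcal H}$ on $F^k$, and is therefore absolutely irreducible. Extend $\tau$ to a complex character of $\pi_1(E')$ and twist by its inverse to obtain $V_0$. If $V_0$ is invariant under translation by $q(x)$, then $V$ is invariant under translation by $x$, so $q(x)=0$.
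\end{proof}

\section{Hodge theory}\label{sec:hodge}

Throughout this section we assume the hypotheses of Theorem \ref{thm:main} and write $\V=\V_A$ and $\Sigma=\Sigma_A$. We use Saito's theory \cite{saito}: polarizable Hodge modules are semisimple, decompose by strict support, and are compatible with exterior products, duality and projective direct images.

\subsection{The group of a covered fibration}

\begin{lemma}\label{lem:summand}
The base $B$ is an elliptic curve $E$. There are Hodge modules $P_1,P_2$ on $E$, whose perverse sheaves lie in $\cP_\Q$, such that the $H(P_i)$ are of type $\{(1,0),(0,1)\}$ and $IC(\V)$ is a direct summand of the Hodge module $P_1*P_2$. In particular $IC(\V)\in\cP_\Q$ and $\Sigma\ne\emptyset$.
\end{lemma}

\begin{proof}
The composite $t\colon C_1\times C_2\dashrightarrow S\to B$ is a morphism, because $B$ has positive genus. On a dense open subset of $B$, pullback embeds $\V$ in $R^1t_*\Q$ as a variation of Hodge structure. If $t$ factored through a projection, then $R^1t_*\Q$ would have finite monodromy. So $t$ does not factor, and by the theorem of de Franchis $B$ has genus $1$. By rigidity, $t(u_1,u_2)=\phi_1(u_1)+\phi_2(u_2)$ for finite maps $\phi_i\colon C_i\to E$. Thus
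$$Rt_*\Q[2]=(\phi_{1*}\Q[1])*(\phi_{2*}\Q[1]).$$

Let $P_i$ be obtained from $\phi_{i*}\Q[1]$ by removing its smooth summands. Then $H(P_i)$ is a Hodge substructure of $H^1(C_i,\Q)$. A convolution with a smooth sheaf has locally constant cohomology on $E$, and a polarizable integral variation with abelian monodromy has finite monodromy. So the simple Hodge module $IC(\V)$ must occur in $P_1*P_2$.
\end{proof}

By \cite[1.12--1.13]{deligne2}, $\V_\C$ is a direct sum of complex subvariations that are irreducible as local systems. We call these its {\em constituents}. Since $A$ is simple, $\V$ is isotypic as a rational local system, so the constituents are Galois conjugate. They therefore all have singular set $\Sigma$ and the same translation stabilizer $K$, which is contained in $K_A$. Each is defined over a number field of degree at most $2d$. As the monodromy of $\V$ is infinite and integral, some constituent is not unitary.

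Let $V$ be a constituent that is not unitary, and let $q$, $k$ and $V_0$ be as in Lemma \ref{lem:descent}. By adjunction $V_0$ occurs in $q_*\V_\C$, and we realize it there as a complex subvariation. Since $V_0$ is not unitary, both Hodge types $(1,0)$ and $(0,1)$ occur in it. The Hodge decomposition of an irreducible local system is unique up to shift, so $q^*V_0\cong V^{\oplus k}$ as variations. From now on $G$ and $\g$ refer to $IC(V_0)$, and
$$W=H(IC(V_0))=W^{2,0}\oplus W^{1,1}\oplus W^{0,2}.$$
Let $h\in\End(W)$ act as $p$ on $W^{p,2-p}$.

\begin{prop}\label{prop:level}
We have $h\in\g+\C\cdot{\rm id}$, and the eigenvalues of $\ad h$ on $\g$ lie in $\{-1,0,1\}$.
\end{prop}

\begin{proof}
Direct image by $q$ commutes with convolution and with $H$, and it creates no smooth summands. Let $G'$ be the group of $q_*P_1\oplus q_*P_2$ for the fibre functor $H$. It acts faithfully on $U=H(P_1)_\C\oplus H(P_2)_\C$.

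The $G'$-invariants in $U^{\otimes a}\otimes(U^*)^{\otimes b}$ are the cohomology of the summand with support $\{0\}$ in the corresponding convolution. They therefore form a Hodge substructure. A reductive group is the pointwise stabilizer of its tensor invariants, so the Hodge cocharacter of $U$ normalizes $G'$. Its derivative has eigenvalues $0,1$ on $U$, so it acts on $\Lie G'$ with eigenvalues in $\{-1,0,1\}$.

By Lemma \ref{lem:summand}, $W$ is a subspace of $U\otimes U$ that is stable under both $G'$ and the cocharacter. The image of $G'$ in $GL(W)$ is $G$, and the derivative of the cocharacter restricts to $h$. So $\ad h$ preserves $\g$ and has the stated eigenvalues. Since derivations of $\g$ are inner and $\g$ acts irreducibly, $h$ differs from an element of $\g$ by a scalar.
\end{proof}

For a polarized variation $V'$ of type $\{(1,0),(0,1)\}$ on a curve, let $\delta(V')$ be the integral of the first Chern form of the Hodge metric on $F^1V'$. This number is nonnegative, and it vanishes exactly when $V'$ is unitary \cite{peters}. Let $N=N(d)$ bound the orders of the roots of unity of degree at most $2d$ over $\Q$.

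\begin{lemma}\label{lem:numbers}
Both $\dim W^{2,0}$ and $\dim W^{0,2}$ are at least $\delta(V_0)$, and so are positive. The number of points at which the local monodromy of $V_0$ is not unipotent is at most $N(\dim W^{2,0}+\dim W^{0,2})$.
\end{lemma}

\begin{proof}
Let $\cF$ be the extension of $F^1V_0$ to $E'$ inside the Deligne lattice whose residues have eigenvalues in $(-1,0]$. By \cite{zucker,saito}, $W^{2,0}=H^0(E',\cF\otimes\omega_{E'})$, while $H^1(E',\cF\otimes\omega_{E'})$ is a Hodge component of $H^2(E',j_*V_0)=0$. By Riemann--Roch and the residue formula \cite{peters},
$$\dim W^{2,0}=\deg\cF=\delta(V_0)+\sum\alpha,$$
where the $\alpha\in[0,1)$ are the local exponents of $\cF$. The same formula for the complex conjugate variation, which has the same $\delta$, gives $\dim W^{0,2}$. Each eigenvalue other than $1$ of a local monodromy is a root of unity of order at most $N$. It contributes an exponent $\alpha\ge1/N$ to one of the two sums.
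\end{proof}

\begin{cor}\label{cor:orthogonal}
In case {\rm(a)} of Proposition \ref{prop:cases} we have $\g=\mathfrak{so}(W)$ and $\dim W^{2,0}=\dim W^{0,2}=1$.
\end{cor}

\begin{proof}
For $\mathfrak{sl}(W)$, the $2$-eigenspace of $\ad h$ is $\Hom(W^{0,2},W^{2,0})\ne0$, contrary to Proposition \ref{prop:level}. In the other two cases the spectrum of an element of $\g$ is symmetric about $0$. So $h-{\rm id}\in\g$, and $W^{2,0}$ is dual to $W^{0,2}$. The $2$-eigenspace is then $\Sym^2W^{2,0}$ for $\mathfrak{sp}(W)$ and $\Lambda^2W^{2,0}$ for $\mathfrak{so}(W)$, and it must vanish.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:summand} it remains to bound $|\Sigma|/|K|$. For each non-unitary constituent $V$, this is the number of singular points of $V_0$, so it is at most $\dim W$. The rank of $V_0$ and the degree of its field in Lemma \ref{lem:descent} are bounded in terms of $d$. So by Theorem \ref{thm:big} we may assume that every non-unitary constituent falls under case (a).

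By Lemma \ref{lem:numbers} and Corollary \ref{cor:orthogonal}, at most $2N|K|$ points of $\Sigma$ have local monodromy that is not unipotent. The same results give $\delta(V)=|K|\delta(V_0)/k\le|K|$ for each non-unitary constituent. There are at most $d$ of these, counted with multiplicity, so $\delta(\V)\le d|K|$.

At the remaining points of $\Sigma$ the local monodromy has infinite order. By Zarhin's trick $(A\times A^\vee)^4$ has a principal polarization. It defines a morphism from $E$ to the Satake compactification of ${\mathcal A}_{8d}$ that sends these points to the boundary. Choose a weight $w$, depending only on $d$, such that the modular forms of weight $w$ give a very ample line bundle and the cusp forms of weight $w$ have no common zero in ${\mathcal A}_{8d}$. The pullback of this line bundle to $E$ has degree $8w\delta(\V)$. Some cusp form pulls back to a nonzero section, so there are at most $8wd|K|$ such points. Altogether $|\Sigma|/|K|\le2N+8wd$.
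\end{proof}

\subsection{Elliptic surfaces}
We now take $A$ to be the generic fibre of $J$, as in Theorem \ref{thm:elliptic}, and put $\chi=\chi(\cO_J)=\chi(\cO_S)$. The local system $V=\V_\C$ is irreducible and defined over $\Q$. So $K=K_A$, $k\le2$, and $V_0$ has rank at most $4$.

The number $e(IC(V))$ is the degree of the conductor of $J$, and the $(2,0)$-part of $H(IC(V))$ has dimension $\chi$. The minimal discriminant has degree $12\chi$. Comparing it with the conductor and using Szpiro's inequality, we have
\begin{equation}\label{eq:szpiro}
2\chi\le e(IC(V))\le\min(12\chi,\,2|\Sigma|).
\end{equation}
Passing from $V$ to $V_0$ multiplies both $e$ and $\deg\cF$ by $k/|K|$. Hence $\dim W\le12\dim W^{2,0}$.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
(1) For each prime $\ell$, the homothety classes of monodromy-stable lattices in $\V\otimes\Q_\ell$ form a finite tree, which is a point for almost all $\ell$. The group $K$ acts on this tree and fixes its central vertex or edge. So $2K$ fixes a vertex. After replacing $J$ by an isogenous surface, which does not change $\chi$, we may therefore assume that $t_x^*J\cong J$ for all $x\in2K$.

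The $j$-invariant then descends to $E_1=E/2K$. Choose an elliptic surface $J_1$ over $E_1$ with a section and with this invariant. Its pullback to $E$ is the twist of $J$ by a $2K$-invariant quadratic character, whose branch locus is the inverse image of a set $R\subset E_1$. On an \'etale double cover of $E_1$ the inverse image of $R$ has even cardinality. Let $J_0$ be the twist of the pullback of $J_1$ to this cover by a quadratic character branched exactly there.

The surfaces $J$ and $J_0$ become isomorphic over a common \'etale cover of their bases. By \eqref{eq:szpiro} and Theorem \ref{thm:main},
$$\chi(\cO_{J_0})=\frac{2\chi}{|2K|}\le\frac{8|\Sigma|}{|K|}\le8c(1).$$
Weierstrass equations of bounded degree over curves of genus $1$ form finitely many families.

(2) Let $m$ be the rank of $M$. The weights of $\Delta$ on $\Phi(IC(V_0))$ are the points of $q(\Sigma)$, and the centre of $\Lie G$ consists of scalars. So the projection of $\Lie\Delta$ to $\g$ is a toral subalgebra of dimension $m$. It is fixed pointwise by $\Delta$ and by $\gamma$. Hence $m\le\rk\g$, and $2m\le r(\g)$ by Lemma \ref{lem:local} with $x=0$.

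We apply Proposition \ref{prop:cases} with $r\le4$. In case (a), Corollary \ref{cor:orthogonal} gives $\g=\mathfrak{so}(W)$ with $\dim W\le12$, so $\rk\g\le6$. In case (b) we again have $\rk\g\le6$. In case (c) we have $r(\g)\le12$. So $m\le6$ in every case.

Take the origin of $E$ in $\Sigma$. Then $E$ and the points of $\Sigma$ are defined over an algebraically closed field of transcendence degree at most $7$. By Shafarevich's theorem, only finitely many non-isotrivial elliptic curves over $\C(E)$ have good reduction outside $\Sigma$. So $J$ is defined over the same field.

(3) Again take the origin in $\Sigma$. The finite group $K$ lies in $M$, so it is trivial and we may take $V_0=V$. The group $\Delta$ is the torus with character group $M$. By Proposition \ref{prop:index}, a representation of $G/G^0$ is a sum of skyscrapers $\delta_x$. Each such $x$ is a torsion point of $M$, so $G$ is connected.

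The element $\gamma$ therefore lies in the centralizer of a torus in a connected group, which is connected. So it acts as an inner automorphism on each Levi subalgebra $\g_i^\Delta$, and its fixed space there has dimension at least $\rk\g_i$. Lemma \ref{lem:local} gives $r_i\ge2\rk\g_i$. Since $V$ has rank $2$, Proposition \ref{prop:index} gives
$$\sum_i\iota_i(W)\rk\g_i\le1.$$

If $s\ge2$, then by Remark \ref{rem:tables}(3) each term is at least $1/2$, and equality forces $s=2$ and $\g=\mathfrak{so}_4$. If $s=1$, we use Remark \ref{rem:tables}(4) together with Proposition \ref{prop:level}. The algebra $G_2$ has no nonzero semisimple element with adjoint eigenvalues in $\{-1,0,1\}$. Such an element of $\mathfrak{so}_7$ has eigenvalues $\pm1/2$ on the spin representation, whereas $h$ has both $0$ and $2$ as eigenvalues. So we are in case (a), and Corollary \ref{cor:orthogonal} gives $p_g(S)=\chi=1$.

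Finally, $G$ normalizes $\mathfrak{so}(W)$, so $W^*$ is the twist of $W$ by a character. A character is a skyscraper, by Proposition \ref{prop:index}. As $V$ is self-dual, $[-1]^*V$ is therefore a translate of $V$. An isomorphism between such local systems can be chosen over $\Q$, and it respects the Hodge decompositions, so it gives the required isogeny.
\end{proof}

\section{Scope of the obstruction}\label{sec:scope}

We now prove Theorem \ref{thm:examples}, which shows that the exceptions in Theorem \ref{thm:big} occur for covered elliptic surfaces. We use cyclic covers of an elliptic curve branched at two points. Such covers are also studied in \cite{fpp}, in connection with Shimura curves.

\begin{cons}\label{cons:y}
Let $n\in\{3,4,6\}$, and let $\sigma$ be the Weierstrass sigma function of $E$. A product $\prod\sigma(a_iv+b_iz)^{m_i}$ with integers $a_i,b_i,m_i$ is a rational function on $E\times E$ whenever $\sum m_i(a_iv+b_iz)^2=0$. In particular
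$$f(v,z)=\frac{\sigma(v+nz)\,\sigma(v)^{n-1}}{\sigma(v+z)^n\,\sigma(z)^{n(n-1)}},\qquad
b(u,z)=\frac{\sigma(u+z)^n\,\sigma(nu)}{\sigma(u)^n\,\sigma(nu+z)\,\sigma(z)^{n-1}}$$
are rational functions. Let $Y$ be a smooth model of the surface $y^n=f(v,z)$, fibred over $E$ by $z$. Let $C$ be the curve $w^n=\psi_n(u)$, where $\psi_n(u)=\sigma(nu)/\sigma(u)^{n^2}$ is the division polynomial.
\end{cons}

The identity $f(nu,z)=b(u,z)^n\,\psi_n(u+z)/\psi_n(u)$ is immediate from the definitions. So $Y$ is covered by $C\times C$, by the map
$$\bigl((u,w),(u',w')\bigr)\longmapsto(v,z,y)=\bigl(nu,\ u'-u,\ b(u,u'-u)\,w'/w\bigr).$$

For $z\notin E[n]$, the fibre of $Y$ is a cyclic cover of $E$, totally branched at $v=0$ and $v=-nz$ and unramified elsewhere. Let ${\mathbb W}$ be the part of its first rational cohomology on which $\mu_n$ acts through faithful characters. By the Chevalley--Weil formula, ${\mathbb W}$ has rank $2$ over the imaginary quadratic field $F=\Q(\zeta_n)$, and its hermitian form has signature $(1,1)$.

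\begin{lemma}\label{lem:monodromy}
The local monodromy of ${\mathbb W}$ is trivial at $0$, and is unipotent and nontrivial at the other points of $E[n]$.
\end{lemma}

\begin{proof}
Let $z_0\in E[n]$. Near $z=z_0$ we may omit the $n$-th power $\sigma(z)^{n(n-1)}$ from $f$. Blow up the point $(0,z_0)$ of $E\times E$. This separates the two branch curves, and the order of $f$ along the exceptional curve is divisible by $n$. So the normalized cover is a semistable family.

Its special fibre has two parts. One is a rational curve lying over the exceptional curve. The other is the \'etale $\mu_n$-cover of $E$ defined by a function with divisor $n(0)-n(-z_0)$. They meet in $n$ points, which are permuted simply transitively by $\mu_n$.

Hence the first homology of the dual graph is the regular representation minus the permutation representation on the components of the \'etale cover. A faithful character occurs in it unless that cover splits completely, which happens exactly when $z_0=0$. The lemma follows from the Picard--Lefschetz formula.
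\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By Lemma \ref{lem:monodromy}, $\det_F{\mathbb W}$ is unramified on $E$. It takes values in the finite group $\Z[\zeta_n]^\times$, so it becomes trivial after an isogeny $q\colon\tilde E\to E$. The monodromy of $q^*{\mathbb W}$ then lies in the special unitary group of a hermitian plane. This plane is isotropic, because the group contains a nontrivial unipotent element. So the group is $SL_2(\Q)$, and $q^*{\mathbb W}\cong\V^{\oplus2}$ for a rational local system $\V$ of rank $2$.

Since $\V$ is semisimple and has a nontrivial unipotent local monodromy, it is absolutely irreducible and not unitary. So every constituent of $q^*{\mathbb W}_\C$ has both Hodge types, and the algebra $M_2(\Q)$ of flat endomorphisms has type $(0,0)$. Thus $\V$ is a subvariation. It defines an elliptic quotient of the generic Jacobian of $Y\times_E\tilde E$. Let $J\to\tilde E$ be the corresponding elliptic surface.

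The branch point $v=0$ gives a section of $Y$, so the Abel--Jacobi map gives a dominant rational map $Y\times_E\tilde E\dashrightarrow J$. By Remark \ref{rem:etale}, $J$ is covered by the square of a curve. Lemma \ref{lem:monodromy} gives its singular fibres. The only translations that preserve $q^{-1}(E[n]\setminus\{0\})$ are those by $\ker q$, so there are at least $n^2-1$ orbits.
\end{proof}

\begin{remark}
The last argument remains valid after any further \'etale base change. So none of these surfaces is related to those of \cite{ilp} by isogenies and \'etale base changes. For $n=4,6$, they are not related in this way to any elliptic surface with $p_g=q=1$, since such a surface has at most $12$ singular fibres.
\end{remark}

\section{K3 surfaces}\label{sec:k3}

\begin{proof}[Proof of Theorem \ref{thm:k3}]
The moduli space has dimension at least $8$ and is defined over $\overline\Q$. The existence of maps as in the statement is invariant under ${\rm Aut}(\C/\overline\Q)$, and this group is transitive on the $\overline\Q$-generic points of each component. So it suffices to show that the periods of the surfaces admitting such maps form a set of measure zero.

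We may assume that the rational transcendental lattice $T$ of $X$ is the orthogonal complement of the polarizing lattice, and that its Hodge group is $SO(T)$. Note that $\dim T\ge10$. A dominant map $S\dashrightarrow X$ embeds $T$ in the transcendental part of $H^2(S,\Q)$.

First suppose that $S$ is isotrivial. Then it is dominated by $E_0\times C$ for an elliptic curve $E_0$ and a curve $C$, so $T\subset H^1(E_0)\otimes H^1(C)$. The complex Lie algebra of the Hodge group of $H^1(E_0)\oplus H^1(C)$ has $\mathfrak{so}(T_\C)$ as a simple factor. This factor acts trivially on the two-dimensional space $H^1(E_0,\C)$, so its representation $T_\C$ occurs in $H^1(C,\C)$. The Hodge cocharacter then has at least three weights on $H^1(C,\C)$, which is impossible.

So $S$ is not isotrivial, and its base has genus $q(S)>0$. The rational transcendental Hodge structures of $S$ and of its Jacobian $J$ are isomorphic. By Theorem \ref{thm:elliptic}(2), $J$ is a fibre of a smooth projective family defined over $\overline\Q$ whose base has dimension at most $7$. There are countably many such families.

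Cover each base by countably many open sets $\Omega$ on which $H^2(J_b,\Q)$ is constant. For each of the countably many injective linear maps $\lambda\colon T\to H^2(J_b,\Q)$, consider the locally closed analytic subset of $\Omega$ on which $\lambda^{-1}H^{2,0}(J_b)$ is a line. It has dimension at most $7$ and maps holomorphically to ${\mathbb P}(T_\C)$. The period of $X$ lies in the image of one of these maps. The period domain has dimension at least $8$, so these images meet it in a set of measure zero.
\end{proof}

\end{document}
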